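\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title[Critical first passage percolation]{A short proof of the asymptotics for
$2D$ critical first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
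Consider first-passage percolation on $\bZ^2$ with a weight distribution $F$
such that $F(0)=1/2$. Damron, Lam and Wang proved that the expected passage time
from the origin to distance $2^n$ is comparable to
$\sum_{k=2}^n F^{-1}(1/2+2^{-k})$. We give a short proof whose only input from
percolation theory is the Russo--Seymour--Welsh theorem at $p=1/2$. It uses no
invasion percolation, correlation length, four-arm estimate or scaling relation.
The idea is to condition on the set of edges of small weight. By noise
sensitivity, this barely changes the probability of a zero-weight crossing, and
it follows that some crossing made of these edges has only a few nonzero
weights. We also recover the variance asymptotics and limit theorems of the same
authors, and we relax their moment assumptions to the optimal ones.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Give the nearest-neighbor edges of $\bZ^2$ i.i.d.\ nonnegative weights $(t_e)$
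with distribution function $F$. The passage time of a path is the sum of the
weights of its edges. For vertex sets $U$ and $V$, let $T(U,V)$ be the infimum
of the passage times of paths from $U$ to $V$. For real $s>0$ and integers
$n\geq0$ put
\[
B(s)=\{x\in\bZ^2:\|x\|_\infty\leq s\},\qquad
\partial B(n)=\{x\in\bZ^2:\|x\|_\infty=n\}.
\]

Throughout the paper we are in the \emph{critical case} $F(0)=p_c=1/2$. The edges
of weight zero then form clusters of every size, none of them infinite. Zhang
\cite{Z} discovered that the increasing limit
\[
\rho(F)=\lim_{n\to\infty}T(\vzero,\partial B(n))
\]
is finite for some critical $F$ and infinite for others. Damron, Lam and Wang
\cite{DLW} found the exact criterion, as a consequence of their theorem on the
order of $\E T(\vzero,\partial B(n))$. The purpose of this paper is to give a
simpler proof of that theorem.

Positive constants $c,C$ depend only on $F$ and may change from line to line.
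The notation $\asymp$ means that the ratio of the two sides lies between two
such constants, and $\|\cdot\|_r$ is the $L^r$ norm.

\subsection{Main results}
Let $F^{-1}(u)=\inf\{x:F(x)\geq u\}$ for $u\in(0,1)$, and let $t_*$ be the minimum
of four independent weights.

\subsubsection{Behavior of the mean}
The main theorem is \cite[Theorem~1.2]{DLW}, with a weaker hypothesis in (i).

\begin{thm}\label{thm:mean}
(i) If $\E t_*<\infty$, then
\[
\E T(\vzero,\partial B(2^n))\leq C\sum_{k=2}^nF^{-1}(p_c+2^{-k})
\qquad\text{for }n\geq2.
\]
(ii) Without any moment assumption,
\[
\E T(\vzero,\partial B(2^n))\geq c\sum_{k=2}^nF^{-1}(p_c+2^{-k})
\qquad\text{for }n\geq2.
\]
\end{thm}

The same estimates give the criterion of \cite[Corollary~1.3]{DLW}, which needs
no moment assumption.

\begin{cor}\label{cor:rho}
If $\sum_{k\geq2}F^{-1}(p_c+2^{-k})$ converges, then $\rho(F)<\infty$ almost
surely. If it diverges, then $\rho(F)=\infty$ almost surely.
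\end{cor}

\subsubsection{Behavior of the variance and limit theorems}
The next two statements contain \cite[Theorems~1.5 and~1.6]{DLW}.

\begin{thm}\label{thm:var}
If $\E t_*^2<\infty$, then
\[
\var T(\vzero,\partial B(2^n))\asymp\sum_{k=2}^n[F^{-1}(p_c+2^{-k})]^2
\qquad\text{for }n\geq2.
\]
\end{thm}

\begin{thm}\label{thm:limit}
Assume that $\E t_*^2<\infty$.

(i) If $\sum_{k\geq2}[F^{-1}(p_c+2^{-k})]^2<\infty$, then
$T(\vzero,\partial B(n))-\E T(\vzero,\partial B(n))$ converges almost surely and in
$L^2$ to a square-integrable random variable of mean zero.

(ii) If this series diverges, then
\[
\frac{T(\vzero,\partial B(n))-\E T(\vzero,\partial B(n))}
{[\var T(\vzero,\partial B(n))]^{1/2}}\Longrightarrow N(0,1).
\]
\end{thm}

\begin{rem}
In \cite{DLW} it is assumed that $\E t_e^{\eta/4}<\infty$ for some $\eta>1$ in the
case of the mean, and for some $\eta>2$ in the case of the variance. Since
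$\pr(t_*>x)=\pr(t_e>x)^4$, these assumptions imply ours. Ours cannot be weakened,
because $T(\vzero,\partial B(n))$ is at least the smallest of the four weights at
the origin. We do not discuss the point-to-point corollaries of \cite{DLW}.
\end{rem}

\subsection{Relations to previous work}
Chayes, Chayes and Durrett \cite{CCD} showed that the mean grows logarithmically
for Bernoulli weights. Kesten and Zhang \cite{KZ} proved a central limit theorem
when the nonzero weights are bounded away from zero. For general $F$ the
difficulty lies in Theorem~\ref{thm:mean}(i): one needs a path whose nonzero
weights are both few and small.

In \cite{DLW} the path is taken inside the invasion cluster. Its nonzero edges
have four arms at two different percolation parameters. They are counted with a
moment bound from \cite{DS}, a decomposition by iterated logarithms from
\cite{J}, and Kesten's near-critical theory \cite{K}. Damron and Tang \cite{DT}
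replaced the invasion cluster by an optimal near-critical crossing of a
rectangle, and their tail bound was sharpened in \cite{DHHL1}. Both papers still
count four-arm edges, and the count in \cite{DT} rests on quasi-multiplicativity,
near-critical stability of arm probabilities and a scaling relation. A different
construction of low-weight paths is used in \cite{DHL} to identify the limits of
the mean and variance, divided by $\log n$, on the triangular lattice. That paper
also reaches the optimal moment conditions for those limits.

The proof below combines two known facts, both of which we prove in full.
Lemma~\ref{lem:geom} is a standard consequence of Menger's theorem and the van den
Berg--Kesten inequality. Lemma~\ref{lem:noise} is a form of the noise sensitivity
of crossings, discovered by Benjamini, Kalai and Schramm \cite{BKS}. The
conditional probability that appears in it was studied by Ahlberg \cite{A},
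following \cite{ABGM}. Our proof of that lemma consists of Ahlberg's Fourier
formula and the revealment argument of Schramm and Steif \cite[Theorem~1.8]{SS}.
The step that seems to be new is to apply the first fact \emph{inside the random
graph of low-weight edges}, where the second fact supplies its hypothesis. This
replaces the whole near-critical analysis.

The remaining ideas also have precedents. Rectangle crossings are glued as in
\cite{DT,DHHL1}, and the lower bound on the mean is a variant of the argument in
\cite{Z,DLW}. Splitting passage times at zero-weight circuits goes back to
\cite{KZ}, and pairs of such circuits are used in \cite{DHHL2}. For the limit
theorems we use the classical approximation by $m$-dependent sequences in place
of the martingale of \cite{KZ,DLW}.

\section{Setup for the proof}

Take i.i.d.\ labels $(\omega_e)$, uniform on $(0,1)$, and set
$t_e=F^{-1}(\omega_e)$. Call $e$ \emph{open} if $\omega_e\leq1/2$ and \emph{closed}
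otherwise. The open edges are exactly those of weight zero.

\subsection{Critical percolation}
For $k\in\bZ$, let $\cE_k$ be the set of edges that have both endpoints in $B(2^k)$
but not both in $B(2^{k-1})$. These sets are disjoint. A \emph{crossing} of a
rectangle is a path in it that joins its two short sides. For $k\geq1$ define
\begin{align*}
O_k&=\{\cE_k\text{ contains an open circuit around }\vzero\},\\
Q_k&=\{\cE_k\text{ contains no open path from }\partial B(2^{k-1})
\text{ to }\partial B(2^k)\}.
\end{align*}
We use the Russo--Seymour--Welsh theorem \cite[Section~11.7]{G} in the following
form. There is $c_0\in(0,1)$ such that
\begin{equation}\label{eq:rsw}
\pr(R\text{ has an open crossing})\geq c_0,\qquad
\pr(O_k)\geq c_0,\qquad \pr(Q_k)\geq c_0
\end{equation}
for all $k\geq1$ and all lattice rectangles $R$ of aspect ratio at most $256$.
The events $Q_k$ are independent, so for some $\alpha\in(0,1)$,
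\begin{equation}\label{eq:arm}
\pr(\text{an open path joins }\vzero\text{ to }\partial B(d))
\leq C(1+d)^{-\alpha}\qquad\text{for }d\geq0.
\end{equation}

\subsection{Comparison of sums}
For real $x\geq0$ set
\[
a(x)=F^{-1}\big(1/2+2^{-\max(x,2)}\big).
\]
This function is nonincreasing. It is positive because $F$ is right-continuous
and $F(0)=1/2$. For fixed $\lambda>0$, $j\geq1$ and $r\in\{1,2\}$, we have
\begin{equation}\label{eq:sums}
\sum_{k=j}^na(\lambda k)^r\asymp\sum_{k=2}^na(k)^r
\qquad\text{for }n\geq\max(j,2),
\end{equation}
with constants that also depend on $\lambda$ and $j$. To see this, let
$H(x)=\int_0^xa(u)^r\,du$. The left side is within $ja(0)^r$ of
$H(\lambda n)/\lambda$, and both are bounded away from zero, so they are
comparable. Likewise the right side is comparable to $H(n)$. Finally,
$H(\lambda n)\asymp H(n)$ because $H$ is increasing and concave with $H(0)=0$.

\subsection{Sketch of proofs}
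Take a rectangle of size $n$ and let $p=1/2+n^{-\beta}$, with $\beta>0$ small.
Reveal which edges have $\omega_e\leq p$, but not which of them are open. With high
probability, an open crossing still has conditional probability at least
$c_0/2$. In any finite graph, the least number of closed edges on a crossing has
a geometric tail, at a rate given by the probability of an open crossing. So
the revealed graph contains a crossing with $O(1)$ closed edges, and each of
these has weight at most $F^{-1}(p)$. Summing over dyadic scales gives
Theorem~\ref{thm:mean}(i). Part (ii) holds because, with probability bounded
below, none of the $O(n^2)$ labels at scale $n$ falls in $(1/2,1/2+n^{-2}]$.

The proof of Theorem~\ref{thm:mean} is complete at the end of
Section~\ref{sec:meanproof}. Section~\ref{sec:var} is needed only for
Theorems~\ref{thm:var} and~\ref{thm:limit}.

\section{Moment bounds for crossing times}

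Let $X(R)$ be the least passage time of a crossing of the rectangle $R$. With
$\alpha$ from \eqref{eq:arm}, set
\[
\beta=\alpha/4,\qquad b_k=a(\beta k)+2^{-\beta k/3}.
\]
This section proves the following estimate. The third moment is chosen with the
central limit theorem in mind; the first would be enough for the mean.

\begin{prop}\label{prop:main}
Let $k\geq8$, and let $R$ be a lattice rectangle with sides $2^k$ and $2^{k-2}$.

(i) There is an event $G$ with $\pr(G^c)\leq C4^{-\beta k}$ and
$\|X(R)\ind_G\|_3\leq Ca(\beta k)$.

(ii) If $\E t_*<\infty$, then $\|X(R)\|_3\leq Cb_k$.
\end{prop}

By symmetry we may take $R=[0,4n]\times[0,n]$ with $n=2^{k-2}$. We need two
lemmas. The first holds on any graph.

\begin{lem}\label{lem:geom}
Let the edges of a finite graph be open or closed independently, and let $U,V$ be
sets of vertices. Let $N$ be the least number of closed edges on a path from $U$
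to $V$, with $N=\infty$ if there is no path. If $q=\pr(N=0)$, then
\[
\pr(N>j)\leq(1-q)^{j+1}\qquad\text{for }j=0,1,2,\dots
\]
\end{lem}

\begin{proof}
Let $K_j$ be the set of vertices that can be reached from $U$ using at most $j$
closed edges. For a fixed set $K$, the event $\{K_j=K\}$ depends only on the edges
with an endpoint in $K$. Also, $N>j$ exactly when $K_j$ misses $V$.

Fix $K\supset U$ disjoint from $V$. Let $E$ be the event that some neighbor of $K$
is joined to $V$ by an open path avoiding $K$. This event is independent of
$\{K_j=K\}$. It contains $\{N=0\}$, as one sees by following an open path from $U$
to $V$ after its last visit to $K$. Hence $\pr(E)\geq q$. On $\{K_j=K\}\cap E$ we have
$N\leq j+1$. Summing over $K$ gives $\pr(N>j+1)\leq(1-q)\pr(N>j)$, and the lemma
follows by induction.
\end{proof}

For $p=1/2+\varepsilon$ with $0<\varepsilon\leq1/4$, call an edge \emph{light} if
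$\omega_e\leq p$. Let $\cL$ be the set of light edges of $R$, and put
\[
q(\cL)=\pr(R\text{ has an open crossing}\mid\cL).
\]

\begin{lem}\label{lem:noise}
We have $\var q(\cL)\leq C\varepsilon^{-2}n^{-\alpha}$.
\end{lem}

\begin{proof}
Let $\sigma_e=1$ if $e$ is open and $\sigma_e=-1$ otherwise. Expand the indicator $f$
of an open crossing as $f=\sum_I\hat f(I)\chi_I$. Here $I$ runs over sets of edges
of $R$, and the functions $\chi_I=\prod_{e\in I}\sigma_e$ are orthonormal. Put
$w_m=\sum_{|I|=m}\hat f(I)^2$.

The variable $\E[\sigma_e\mid\cL]$ equals $(1-p)/p$ if $e$ is light and $-1$ otherwise.
These variables are independent, with mean zero and variance $\theta=(1-p)/p$.
Since $q(\cL)=\sum_I\hat f(I)\prod_{e\in I}\E[\sigma_e\mid\cL]$, we obtain
\begin{equation}\label{eq:fourier}
\var q(\cL)=\sum_{m\geq1}\theta^mw_m.
\end{equation}

To bound $w_m$, choose $\ell$ uniformly from $\{0,\dots,4n\}$, independently of the
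labels. Let $K$ be the set of vertices joined to the column $\{\ell\}\times[0,n]$ by
open paths in $R$, including the column itself. Let $J$ be the set of edges of
$R$ with an endpoint in $K$. A given vertex is at horizontal distance $d$ from at
most two columns, so \eqref{eq:arm} gives, for every edge $e$,
\[
\pr(e\in J)\leq\frac{C}{n}\sum_{d=0}^{4n}(1+d)^{-\alpha}\leq Cn^{-\alpha}=:\delta.
\]
Let $\cA$ be the sigma-field generated by $\ell$, $K$ and $(\sigma_e)_{e\in J}$. Every
crossing meets the column, so $f$ is $\cA$-measurable. Given $\ell$, the event that $K$
equals a fixed set depends only on the edges touching that set. Thus, given
$\cA$, the signs outside $J$ are still independent and uniform.

Fix $m\geq1$ and let $g=\sum_{|I|=m}\hat f(I)\chi_I$. Given $\cA$, expand $g$ in the signs
outside $J$. The constant term is $\E[g\mid\cA]$. If $|I|=m$ and $I\cap J=\emptyset$, the
coefficient of $\chi_I$ is still $\hat f(I)$, because $g$ has no term of higher
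degree. Parseval's identity therefore gives
\[
\E[g^2\mid\cA]\geq\E[g\mid\cA]^2+\sum_{|I|=m}\hat f(I)^2\,\ind\{I\cap J=\emptyset\}.
\]
Take expectations and use $\E g^2=w_m$ to get
\[
\big\|\E[g\mid\cA]\big\|_2^2\leq\sum_{|I|=m}\hat f(I)^2\,\pr(I\cap J\neq\emptyset)
\leq m\delta w_m.
\]
Now $w_m=\E[fg]=\E\big[f\,\E[g\mid\cA]\big]\leq(m\delta w_m)^{1/2}$, so $w_m\leq m\delta$. By
\eqref{eq:fourier},
\[
\var q(\cL)\leq\frac{\delta\theta}{(1-\theta)^2}=\frac{\delta\,p(1-p)}{(2p-1)^2}
\leq\frac{\delta}{16\varepsilon^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
(i) Take $\varepsilon=2^{-\max(\beta k,2)}$, so that light edges have weight at most
$a(\beta k)$. Let $G=\{q(\cL)\geq c_0/2\}$. By \eqref{eq:rsw} we have $\E q(\cL)\geq c_0$, so
Chebyshev's inequality and Lemma~\ref{lem:noise} give
\[
\pr(G^c)\leq C4^{\beta k}2^{-\alpha k}=C4^{-\beta k}.
\]
Let $N$ be the least number of closed edges on a crossing of $R$ made of light
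edges. On $G$ such a crossing exists, and $X(R)\leq a(\beta k)N$. Given $\cL$, the light
edges are open independently, each with probability $1/(2p)$. Every open edge is
light, so $\pr(N=0\mid\cL)=q(\cL)$. Lemma~\ref{lem:geom}, applied to the graph of light
edges, now gives
\[
\pr(N>j\mid\cL)\leq(1-c_0/2)^{j+1}\qquad\text{on }G.
\]
Hence $\|N\ind_G\|_3\leq C$, which proves (i).

(ii) It is enough to show that $\|X(R)\|_6\leq C$, because H\"older's inequality then
gives $\|X(R)\ind_{G^c}\|_3\leq C\,\pr(G^c)^{1/6}\leq C2^{-\beta k/3}$.

Since $\pr(t_e>x)^4=\pr(t_*>x)\leq C/x$, we have $\E t_e^{1/5}<\infty$. The rectangle $R$
contains $32$ disjoint strips $R_i$ of length $4n$ and height $n/64$. Looking only at
which edges are open, choose a crossing of $R_i$ with the least possible number
$N_i$ of closed edges. By \eqref{eq:rsw} and Lemma~\ref{lem:geom}, $\E N_i\leq C$. Given
the set of open edges, each closed edge has the law of $t_e$ conditioned to be
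positive. Subadditivity of $x\mapsto x^{1/5}$ therefore gives
\[
\E X(R_i)^{1/5}\leq\E N_i\cdot\E[t_e^{1/5}\mid t_e>0]\leq C.
\]
The $X(R_i)$ are independent and $X(R)\leq\min_iX(R_i)$. By Markov's inequality,
$\pr(X(R)>x)\leq Cx^{-32/5}$, and so $\|X(R)\|_6\leq C$.
\end{proof}

\section{Study of the mean}

Write $T_k=T(\vzero,\partial B(2^k))$.

\subsection{Proof of Theorem~\ref{thm:mean}}\label{sec:meanproof}
We begin with the upper bound. For $k\geq8$ and $n=2^{k-2}$, consider five rectangles:
$[-2n,2n]\times[n,2n]$, its three rotations by right angles about the origin, and
$[0,4n]\times[0,n]$. Let $W_k$ be the sum of their crossing times, and take an optimal
crossing of each. The first four crossings contain a circuit that meets every
path from $B(n)$ to $\partial B(2n)$. The fifth meets this circuit and reaches
$\partial B(4n)$. Hence, for every nonempty $U\subset B(2^{k-2})$,
\begin{equation}\label{eq:glue}
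0\leq T(U,\partial B(2^k))-T(U,\partial B(2^{k-1}))\leq W_k.
\end{equation}
If $\E t_*<\infty$, Proposition~\ref{prop:main}(ii) gives
\begin{equation}\label{eq:W}
\|W_k\|_3\leq Cb_k.
\end{equation}
For the first few scales, use the four segments of the coordinate axes that join
$\vzero$ to $\partial B(2^7)$. If $T_7>2^7x$, each of them has an edge of weight more than
$x$. Therefore
\begin{equation}\label{eq:start}
\pr(T_7>2^7x)\leq\big(2^7\pr(t_e>x)\big)^4=2^{28}\,\pr(t_*>x),
\end{equation}
and $\E T_7<\infty$. Now \eqref{eq:glue} with $U=\{\vzero\}$, together with \eqref{eq:W} and
\eqref{eq:sums}, gives for every $n\geq2$
\[
\E T_n\leq\E T_7+C\sum_{8\leq k\leq n}b_k\leq C\sum_{k=2}^na(k).
\]
This proves (i).

For the lower bound, let $k\geq1$. Let $D_k$ be the event that $Q_k$ occurs and that no
edge of $\cE_k$ has its label in $(1/2,1/2+4^{-k}]$. Given the set of open edges, the
labels of the closed edges are independent and uniform on $(1/2,1)$. Since
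$|\cE_k|\leq C4^k$, there is $c_1>0$ with
\[
\pr(D_k)\geq c_0(1-2\cdot4^{-k})^{|\cE_k|}\geq c_1\qquad\text{for all }k\geq1.
\]
On $D_k$, every path from $B(2^{k-1})$ to $\partial B(2^k)$ uses a closed edge of $\cE_k$, and
this edge has weight at least $a(2k)$. Thus
\begin{equation}\label{eq:lower}
T_n\geq\sum_{k=1}^na(2k)\ind_{D_k}.
\end{equation}
Taking expectations and applying \eqref{eq:sums} proves (ii). \qed

\subsection{Proof of Corollary~\ref{cor:rho}}
Suppose that $\sum_ka(k)<\infty$. Let $G_k$ be the intersection of the events given by
Proposition~\ref{prop:main}(i) for the five rectangles in $W_k$. Then
$\sum_k\pr(G_k^c)<\infty$, and $\sum_k\E[W_k\ind_{G_k}]<\infty$ by \eqref{eq:sums}. The
Borel--Cantelli lemma gives $\rho(F)\leq T_7+\sum_{k\geq8}W_k<\infty$ almost surely.

If $\sum_ka(k)=\infty$, then $\sum_ka(2k)=\infty$. The events $D_k$ are independent, so
\eqref{eq:lower} gives
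\[
\E e^{-\rho(F)}\leq\prod_{k\geq1}\big(1-c_1(1-e^{-a(2k)})\big)=0.
\]
Hence $\rho(F)=\infty$ almost surely. \qed

\section{Study of the variance}\label{sec:var}

In this section $\E t_*^2<\infty$, so $\|T_7\|_2<\infty$ by \eqref{eq:start}. For a random
variable $Y$ write $\bar Y=Y-\E Y$. By \eqref{eq:sums},
\begin{equation}\label{eq:bsum}
\sum_{k=8}^nb_k^2\asymp\sum_{k=2}^na(k)^2\qquad\text{for }n\geq8.
\end{equation}
We will use one geometric fact. If $\cC$ is an open circuit around $\vzero$ in $\cE_j$,
then for nonempty $U\subset B(2^{j-1})$ and $i\geq j$,
\begin{equation}\label{eq:split}
T(U,\partial B(2^i))=T(U,\cC)+T(\cC,\partial B(2^i)).
\end{equation}
Indeed, every path from $U$ to $\partial B(2^i)$ meets $\cC$, and travel along $\cC$ is free.

\subsection{Local approximation of the increments}
For $k\geq8$ let $Y_k=T_k-T_{k-1}$. Set $Y_{k,1}=0$ and, for $m\geq2$,
\[
Y_{k,m}=T(B(2^{k-m}),\partial B(2^k))-T(B(2^{k-m}),\partial B(2^{k-1})).
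\]
This variable depends only on the labels in the sets $\cE_j$ with $k-m<j\leq k$. For
$m>k$ it equals $Y_k$, since then $B(2^{k-m})=\{\vzero\}$. By \eqref{eq:glue}, both $Y_k$ and
$Y_{k,m}$ lie in $[0,W_k]$.

\begin{lem}\label{lem:local}
For $M\geq1$ and $8\leq l\leq n$,
\[
\bigg\|\max_{l\leq i\leq n}\Big|\sum_{k=l}^i(\bar Y_k-\bar Y_{k,M})\Big|\bigg\|_2
\leq Ce^{-cM}\Big(\sum_{k=l}^nb_k^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $2\leq m\leq k$. If $O_j$ occurs for some $j$ with $k-m<j<k$, and $\cC$ is the circuit it
provides, then \eqref{eq:split} shows that $Y_k$ and $Y_{k,m}$ both equal
$T(\cC,\partial B(2^k))-T(\cC,\partial B(2^{k-1}))$. The events $O_j$ are independent, so
\[
\pr(Y_k\neq Y_{k,m})\leq(1-c_0)^{m-1}.
\]
This bound is trivial for $m=1$ and for $m>k$. By H\"older's inequality and
\eqref{eq:W}, $\|Y_k-Y_{k,m}\|_2\leq Ce^{-cm}b_k$ for all $m\geq1$.

Write $\bar Y_k-\bar Y_{k,M}=\sum_{m>M}Z_{k,m}$, where $Z_{k,m}=\bar Y_{k,m}-\bar Y_{k,m-1}$. Then
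$\|Z_{k,m}\|_2\leq Ce^{-cm}b_k$. For fixed $m$, the $Z_{k,m}$ with $k$ in one residue class
modulo $m$ are independent and centered. Doob's $L^2$ maximal inequality, applied to
each of the $m$ classes, gives
\[
\bigg\|\max_{l\leq i\leq n}\Big|\sum_{k=l}^iZ_{k,m}\Big|\bigg\|_2
\leq Cme^{-cm}\Big(\sum_{k=l}^nb_k^2\Big)^{1/2}.
\]
Summing over $m>M$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:var}}
For $n\geq8$ we have $T_n=T_7+\sum_{k=8}^nY_k$, so the upper bound follows from
Lemma~\ref{lem:local} with $M=1$ and \eqref{eq:bsum}. For $n\leq7$, use
$\var T_n\leq\E T_7^2$.

For the lower bound we may assume $n\geq3$, since $T_2$ is not constant. Let $\cH$ be the
sigma-field generated by the labels in the sets $\cE_j$ with $j$ odd. For even $k$ with
$2\leq k\leq n-1$, let $\cF_k$ be generated by $\cH$ and the labels in $\cE_k$. The $\cF_k$ are
conditionally independent given $\cH$, so Bessel's inequality gives
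\begin{equation}\label{eq:bessel}
\var T_n\geq\sum_{k\text{ even},\ 2\leq k\leq n-1}
\E\var\big(\E[T_n\mid\cF_k]\,\big|\,\cH\big).
\end{equation}

Fix such a $k$. On the $\cH$-measurable event $O_{k-1}\cap O_{k+1}$, choose open circuits
$\cC\subset\cE_{k-1}$ and $\cC'\subset\cE_{k+1}$ around $\vzero$, in an $\cH$-measurable way. As in
\eqref{eq:split},
\[
T_n=T(\vzero,\cC)+V+T(\cC',\partial B(2^n)),\qquad\text{where }V=T(\cC,\cC').
\]
The first term depends only on edges inside $\cC$, and the last only on edges
outside $\cC'$, so neither involves $\cE_k$. The term $V$ depends only on edges between
the circuits, so it is $\cF_k$-measurable. On this event, therefore, the conditional
variance in \eqref{eq:bessel} equals $\var(V\mid\cH)$.

We have $V\geq a(2k)$ on $D_k$, which is independent of $\cH$. We have $V=0$ on the event
$L_k$ that $[0,2^{k+1}]\times[0,2^{k-2}]$ has an open crossing, because such a crossing
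meets both circuits. A variance is half the mean square difference of two
independent copies. Hence, on $O_{k-1}\cap O_{k+1}$,
\[
\var(V\mid\cH)\geq a(2k)^2\,\pr(D_k)\,\pr(L_k\mid\cH).
\]
The events $O_{k-1}$, $O_{k+1}$ and $L_k$ are increasing in the set of open edges. By the
Harris--FKG inequality \cite[Section~2.2]{G} and \eqref{eq:rsw}, their intersection
has probability at least $c_0^3$. So the $k$th term of \eqref{eq:bessel} is at least
$c_0^3c_1a(2k)^2$. Since $a$ is nonincreasing, these terms sum to at least
$c\sum_{k=2}^na(2k)^2$, and \eqref{eq:sums} finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:limit}}
If $n\geq8$ and $2^{n-1}<N\leq2^n$, then
\[
0\leq T_n-T(\vzero,\partial B(N))\leq Y_n,\qquad\|Y_n\|_2\leq Cb_n.
\]
In case (i), $\sum_n\E Y_n^2<\infty$ by \eqref{eq:bsum}, so $Y_n\to0$ almost surely and in $L^2$.
In case (ii), $Y_n$ is bounded in $L^2$, while $\var T_n\to\infty$ by Theorem~\ref{thm:var}.
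In both cases it is therefore enough to prove the statement for $T_n$.

(i) Take $M=1$ and let $n\to\infty$ in Lemma~\ref{lem:local}. This shows that
$\sup_{i\geq l}|\sum_{k=l}^i\bar Y_k|$ tends to zero in $L^2$ as $l\to\infty$. Hence
$\bar T_n=\bar T_7+\sum_{k=8}^n\bar Y_k$ is a Cauchy sequence, both almost surely and in $L^2$.
Its limit is square-integrable and has mean zero.

(ii) We use the Berry--Esseen bound of Chen and Shao \cite[Theorem~2.6]{CS}. It
states that if $S$ is a finite sum of centered $M$-dependent variables $\xi_k$, and $\Phi$
is the standard normal distribution function, then
\begin{equation}\label{eq:CS}
\sup_x\big|\pr(S\leq x\|S\|_2)-\Phi(x)\big|
\leq75(10M+1)^2\,\|S\|_2^{-3}\sum_k\E|\xi_k|^3.
\end{equation}
Let $s_n^2=\var T_n$. By Theorem~\ref{thm:var} and \eqref{eq:bsum},
$s_n^2\asymp\sum_{k=8}^nb_k^2\to\infty$. Take $M=\lceil s_n^{1/4}\rceil$ and
$S_n=\sum_{k=8}^n\bar Y_{k,M}$. Lemma~\ref{lem:local} gives
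\[
\|\bar T_n-S_n\|_2\leq\|T_7\|_2+Ce^{-cM}s_n=o(s_n),
\]
and in particular $\|S_n\|_2/s_n\to1$. The summands of $S_n$ are $M$-dependent. Since
$(b_k)$ is bounded, \eqref{eq:W} gives
\[
\sum_{k=8}^n\E|\bar Y_{k,M}|^3\leq C\sum_{k=8}^nb_k^3\leq Cs_n^2.
\]
The right side of \eqref{eq:CS} is therefore $O(M^2/s_n)=O(s_n^{-1/2})$. So $S_n/s_n$, and
with it $\bar T_n/s_n$, converges in distribution to $N(0,1)$. \qed

\end{document}
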